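\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\mA}{\mathfrak{m}_A}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Mapping cones and the gauge action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fiorenza and Manetti on the
existence and uniqueness of a functorial $L_\infty$ structure on the
mapping cone of a morphism of differential graded Lie algebras, together
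with the explicit brackets and the description of the deformation functor.
The structure is defined by its Maurer-Cartan equations, and its properties
follow from two elementary lemmas on the gauge action.
\end{abstract}

\subjclass{17B70, 13D10}
\keywords{Differential graded Lie algebras, $L_\infty$-algebras,
mapping cones, gauge action}

\maketitle

\section*{Introduction}

A morphism $\chi\colon L\to M$ of differential graded Lie algebras (DGLAs)
has a suspended mapping cone
\[
C_\chi^i=L^i\oplus M^{i-1},\qquad \delta(l,m)=(dl,\chi(l)-dm).
\]
Fiorenza and Manetti \cite{FM} discovered that this complex carries an
essentially unique functorial $L_\infty$ structure, and computed the
deformation problem that it governs. The aim of this paper is to prove
their results by an elementary argument.

Write $\mathbf{DGLA}^{\mathbf 2}$ for the category whose objects are
morphisms of DGLAs and whose arrows are commutative squares $(f_L,f_M)$.
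We call $\sF\colon\mathbf{DGLA}^{\mathbf 2}\to\mathbf{L}_\infty$ a
\emph{cone functor} if:
\begin{enumerate}
\item[(C1)] the complex underlying $\sF(\chi)$ is $C_\chi$, and the linear
part of $\sF(f_L,f_M)$ is $f_L\oplus f_M$;
\item[(C2)] the functor $L\mapsto\sF(L\to0)$ is the usual inclusion of
DGLAs into $L_\infty$-algebras.
\end{enumerate}
These are the two commutative triangles of \cite[Theorem 1]{FM}. The
morphisms $\sF(f_L,f_M)$ are allowed to be nonlinear.

\begin{bigtheorem}\label{thm.cone}
There is a cone functor $\widetilde C$ whose only nonzero brackets on
$C_\chi[1]=L[1]\oplus M$ are
\[
\langle(l,m)\rangle_1=(-dl,dm-\chi(l)),\qquad
\langle l_1\odot l_2\rangle_2=(-1)^{\deg l_1}[l_1,l_2]\in L[1],
\]
and, for $n\ge1$, the $M$-valued brackets
\begin{multline*}
\langle m_1\odot\cdots\odot m_n\odot l\rangle_{n+1}=\\
-(-1)^{n+\sum_i\deg m_i}\frac{B_n}{n!}\sum_{\sigma\in\Sigma_n}
\varepsilon(\sigma)[m_{\sigma(1)},[\cdots,[m_{\sigma(n)},\chi(l)]\cdots]].
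\end{multline*}
For every cone functor $\sF$ and every $\chi$ there is an
$L_\infty$-isomorphism $\sF(\chi)\to\widetilde C(\chi)$ whose linear part
is the identity.
\end{bigtheorem}

Here $z/(e^z-1)=\sum_n B_nz^n/n!$. Since $B_1=-1/2$ and $(-1)^nB_n=B_n$
for $n\ge2$, these are exactly the brackets of \cite[Section 5]{FM}.

The second theorem concerns the functor $\Def_\chi$ of Manetti
\cite{semireg}. For $A\in\mathbf{Art}$, let $\MC_\chi(A)$ be the set of
pairs $(x,a)\in(L^1\oplus M^0)\otimes\mA$ such that
\begin{equation}\label{eq.intro}
dx+\tfrac12[x,x]=0,\qquad e^a\ast\chi(x)=0,
\end{equation}
where $\ast$ is the gauge action. Then $\Def_\chi(A)$ is the quotient of
$\MC_\chi(A)$ in which $(x_0,a_0)$ and $(x_1,a_1)$ are identified when
\begin{equation}\label{eq.equivalence}
x_1=e^u\ast x_0,\qquad e^{a_1}=e^{db}e^{a_0}e^{-\chi(u)}
\end{equation}
for some $(u,b)\in(L^0\oplus M^{-1})\otimes\mA$.

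\begin{bigtheorem}\label{thm.def}
The functors $\Def_{\widetilde C(\chi)}$ and $\Def_\chi$ are isomorphic.
\end{bigtheorem}

In \cite{FM} the brackets are transferred from a DGLA of polynomial paths,
written as sums over trees, and evaluated by a recursion for Bernoulli
polynomials; the equations \eqref{eq.intro} come out at the end. Uniqueness
uses the existence of left inverses to injective
$L_\infty$-quasiisomorphisms, and Theorem~\ref{thm.def} uses the obstruction
theory of functors of Artin rings. Homotopy transfer is also the method of
the extensions in \cite{CG,iacono,bandiera}. Getzler \cite{getzler} verified
the Jacobi identities of a closely related structure directly, through an
identity for the generating series of the $B_n$, and observed that his
method applies to the cone.

We take \eqref{eq.intro} as the definition. Exactly one coderivation $Q$
makes the two projections of $L[1]\oplus M$ a solution of these equations,
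and $Q^2=0$ because curvature is gauge covariant. By construction,
morphisms into the cone are again solutions of \eqref{eq.intro}. Uniqueness
then reduces to gauging away one Maurer-Cartan element in an acyclic DGLA,
and the lemma which does this also gives Theorem~\ref{thm.def}. We need no
transfer theorem, no structure theory of quasiisomorphisms and no identity
between Bernoulli numbers.

The closest precedent is the model of the interval of Lawrence and Sullivan
\cite{LS}. They define a derivation of a free Lie algebra by a gauge
equation and prove that it squares to zero by following the curvature along
a flow. Our existence proof is their idea, carried out in a convolution
algebra and with the flow replaced by a conjugation. The two lemmas on the
gauge action are not new in substance, and the concluding computation for
Theorem~\ref{thm.def} is that of \cite[Section 7]{FM}. Our contribution is
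to derive both theorems from these lemmas alone, and in particular the
proof of uniqueness in Section~\ref{sec.uniqueness}.

\medskip
\textbf{General notation.} The base field $\K$ has characteristic zero.
Objects of $\mathbf{Art}$ are local Artinian $\K$-algebras $A$ with maximal
ideal $\mA$ and $A/\mA=\K$. Spaces are $\mathbb Z$-graded, with no
finiteness or boundedness assumption, and $V[1]^i=V^{i+1}$. The Koszul
rule is in force, $\varepsilon(\sigma)$ is the Koszul sign, and $\deg$
always means degree in $L$ or $M$, before any shift.

\bigskip
\section{Conventions on $L_\infty$-algebras}

Let $S(V)=\bigoplus_{n\ge1}\bigodot^nV[1]$ be the reduced symmetric
coalgebra, with unshuffle coproduct $\Delta$ and projection
$p\colon S(V)\to V[1]$. An $L_\infty$ structure on $V$ is a coderivation
$Q$ of $S(V)$ of degree $1$ with $Q^2=0$; its brackets are the components
$q_n=\langle\;\rangle_n$ of $pQ$. An $L_\infty$-morphism is a morphism of
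differential graded coalgebras. A DGLA is an $L_\infty$-algebra with
$q_1(l)=-dl$, $q_2(l_1\odot l_2)=(-1)^{\deg l_1}[l_1,l_2]$ and $q_n=0$ for
$n>2$.

We use only the basic properties of the cofree coalgebra $S(V)$, see
\cite{Qui,LadaMarkl,K}. Coderivations $Q$ and coalgebra morphisms $F$ are
determined by $pQ$ and $pF$, which may be any linear maps of the right
degree, and they do not increase the length of words. For coderivations of
degree $1$, the equations $Q^2=0$ and $Q'F=FQ$ hold as soon as they hold
after composing with $p$. Finally, $F$ is invertible if its linear part is.

\bigskip
\section{Two lemmas on the gauge action}

Following \cite{LS}, a \emph{pre-DGLA} is a graded Lie algebra $N$ with a
derivation $D$ of degree $1$, whose square need not vanish. It is
\emph{complete} if it comes with $D$-stable graded subspaces
$N=N_1\supseteq N_2\supseteq\cdots$ such that $[N,N_n]\subseteq N_{n+1}$
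and $N=\varprojlim N/N_n$ in each degree. For $y\in N^1$ and $a\in N^0$ put
\[
\sR(y)=Dy+\tfrac12[y,y],\qquad
E_a=\frac{e^{\ad_a}-1}{\ad_a},\qquad
e^a\ast y=e^{\ad_a}y-E_a(Da).
\]
We call $\sR(y)$ the curvature, and $y$ a Maurer-Cartan element if
$\sR(y)=0$. The operator $E_a$ is invertible, and therefore
\begin{equation}\label{eq.solve}
e^a\ast y=0\iff Da=\beta(\ad_a)y,\qquad
\beta(z)=\frac{z}{1-e^{-z}}=\sum_{n\ge0}\frac{(-1)^nB_n}{n!}z^n.
\end{equation}

\begin{lemma}\label{lem.curvature}
In a complete pre-DGLA, for all $y\in N^1$ and $a\in N^0$,
\[
\sR(e^a\ast y)=e^{\ad_a}\sR(y)-E_a(D^2a).
\]
\end{lemma}

\begin{proof}
Both $D$ and $D^2=\frac12[D,D]$ are derivations, so we may form the
semidirect product $N\oplus\K\partial\oplus\K\theta$ in which $\partial$
and $\theta$ have degrees $1$ and $2$, act on $N$ as $D$ and $D^2$, and
satisfy $[\partial,\partial]=2\theta$, $[\partial,\theta]=0$. Its
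automorphism $e^{\ad_a}$ satisfies
\[
e^{\ad_a}(\partial+y)=\partial+e^a\ast y,\qquad
e^{\ad_a}\theta=\theta-E_a(D^2a).
\]
Apply it to the identity $\frac12[\partial+y,\partial+y]=\theta+\sR(y)$.
\end{proof}

The proof also recalls why $\ast$ is an action of the
Baker-Campbell-Hausdorff group $\exp(N^0)$. When $D^2=0$, the lemma says
that this action preserves Maurer-Cartan elements. The next lemma is the
usual order by order construction of a gauge transformation, as in
\cite{GM,SS}.

\begin{lemma}\label{lem.lifting}
Let $N$ be a complete DGLA and $I$ a closed differential graded ideal. Put
$I_n=I\cap N_n$ and assume $H^1(I_n/I_{n+1})=0$ for all $n\ge1$. Let $y,z$
be Maurer-Cartan elements and let $a_1\in N^0$ satisfy
$e^{a_1}\ast y-z\in I$. Then $e^a\ast y=z$ for some $a\in a_1+I^0$.
\end{lemma}

\begin{proof}
Suppose that $w=e^{a_n}\ast y-z$ lies in $I_n$. Both $z$ and $z+w$ are
Maurer-Cartan elements, so
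\[
Dw=-[z,w]-\tfrac12[w,w]\in I_{n+1}.
\]
Hence $w\equiv Dc\pmod{I_{n+1}}$ for some $c\in I_n^0$. Set $a_{n+1}=a_n+c$.
Since $c$ and $Dc$ are central modulo $I_{n+1}$,
\[
e^{a_{n+1}}\ast y\equiv e^{a_n}\ast y-Dc\equiv z\pmod{I_{n+1}}.
\]
Take $a=\lim a_n$.
\end{proof}

\bigskip
\section{The $L_\infty$ structure on the cone}

Let $Q$ be any coderivation of $S(V)$ of degree $1$. For a DGLA $L$, the
convolution algebra $\Hom(S(V),L)=\bigoplus_i\Hom^i(S(V),L)$ is a complete
pre-DGLA, with
\[
[f,g]=[\,,\,]\circ(f\otimes g)\circ\Delta,\qquad
Df=df-(-1)^{i}fQ\quad(f\in\Hom^i),
\]
and with $N_n$ consisting of the maps that vanish on words of length less
than $n$. Here $df$ and $fQ$ are compositions. Note that
\begin{equation}\label{eq.square}
D^2f=-fQ^2.
\end{equation}
For $x\in\Hom^1(S(V),L)$ and $a\in\Hom^0(S(V),M)$ consider the system
\begin{equation}\label{eq.system}
\sR(x)=0,\qquad e^a\ast\chi x=0.
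\end{equation}
Since $Dx=dx+xQ$ and $Da=da-aQ$, by \eqref{eq.solve} it is equivalent to
\begin{equation}\label{eq.solved}
(xQ,aQ)=\Phi(x,a):=
\Bigl(-dx-\tfrac12[x,x],\;da-\beta(\ad_a)\chi x\Bigr).
\end{equation}
The right hand side does not involve $Q$.

Now take $V=C_\chi$. The two components of
$p\colon S(C_\chi)\to L[1]\oplus M$ are elements
\[
\lambda\in\Hom^1(S(C_\chi),L),\qquad\mu\in\Hom^0(S(C_\chi),M).
\]
To prescribe $pQ$ is to prescribe $\lambda Q$ and $\mu Q$. We \emph{define}
$Q_\chi$ by
\begin{equation}\label{eq.definition}
(\lambda Q_\chi,\mu Q_\chi)=\Phi(\lambda,\mu),
\end{equation}
so that $(\lambda,\mu)$ solves \eqref{eq.system}.

\begin{theorem}\label{thm.existence}
We have $Q_\chi^2=0$. The $L_\infty$-algebras
$\widetilde C(\chi)=(C_\chi,Q_\chi)$ have the brackets listed in
Theorem~\ref{thm.cone} and form a cone functor.
\end{theorem}

\begin{proof}
From $\sR(\lambda)=0$ and the Jacobi identity we get
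\[
D^2\lambda=-[D\lambda,\lambda]=\tfrac12[[\lambda,\lambda],\lambda]=0.
\]
Both $\chi\lambda$ and $e^\mu\ast\chi\lambda=0$ have zero curvature, so
Lemma~\ref{lem.curvature} gives $E_\mu(D^2\mu)=0$, that is, $D^2\mu=0$. By
\eqref{eq.square} we have $pQ_\chi^2=0$, and hence $Q_\chi^2=0$.

The brackets are read off from \eqref{eq.definition}. The linear terms
$(-d\lambda,d\mu-\chi\lambda)$ give $\langle\;\rangle_1$. The map
$[\lambda,\lambda]$ is supported on $\bigodot^2L[1]$, the map
$\ad_\mu^n(\chi\lambda)$ is supported on $(\bigodot^nM)\otimes L[1]$, and
\[
\tfrac12[\lambda,\lambda](l_1\odot l_2)=(-1)^{\deg l_1-1}[l_1,l_2],
\]
\begin{multline*}
\bigl(\ad_\mu^n(\chi\lambda)\bigr)(m_1\odot\cdots\odot m_n\odot l)=\\
(-1)^{\sum_i\deg m_i}\sum_{\sigma\in\Sigma_n}\varepsilon(\sigma)
[m_{\sigma(1)},[\cdots,[m_{\sigma(n)},\chi(l)]\cdots]].
\end{multline*}
In both formulas the sign comes from moving $\lambda$, which has degree
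$1$, past the preceding arguments. Inserting the coefficients of $\beta$
gives the stated brackets. They involve only $d$, $\chi$ and the Lie
brackets, so $f_L\oplus f_M$ is a linear $L_\infty$-morphism for every
arrow $(f_L,f_M)$. Conditions (C1) and (C2) are visible in the formulas.
\end{proof}

\begin{proposition}\label{prop.morphisms}
For every $L_\infty$-algebra $(V,Q)$, the map
$F\mapsto(\lambda F,\mu F)$ is a bijection from the $L_\infty$-morphisms
$V\to\widetilde C(\chi)$ to the solutions of \eqref{eq.system}.
\end{proposition}

\begin{proof}
Coalgebra morphisms $F\colon S(V)\to S(C_\chi)$ correspond to arbitrary
pairs $(x,a)=(\lambda F,\mu F)$. Composition with $F$ preserves convolution
brackets, so \eqref{eq.definition} gives
$(\lambda Q_\chi F,\mu Q_\chi F)=\Phi(x,a)$. Thus $pFQ=pQ_\chi F$ is
precisely \eqref{eq.solved}.
\end{proof}

For $M=0$ this is the familiar correspondence between $L_\infty$-morphisms
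$V\to L$ and Maurer-Cartan elements of $\Hom(S(V),L)$, see
\cite[Appendix B]{Qui}.

\begin{remark}
Although we do not need it, the comparison with the path algebra
\[
H_\chi=\{(l,m)\in L\times M[t,dt]\mid m(0)=0,\ m(1)=\chi(l)\}
\]
of \cite{FM} can be written in closed form. The pair
$(\lambda,e^{-t\mu}\ast0)$ is a Maurer-Cartan element of
$\Hom(S(C_\chi),H_\chi)$, and so defines an $L_\infty$-morphism
$\widetilde C(\chi)\to H_\chi$. Its linear part
$(l,m)\mapsto(l,t\chi(l)+dt\cdot m)$ is the inclusion along which the
structure is transferred in \cite{FM}.
\end{remark}

\bigskip
\section{Uniqueness}\label{sec.uniqueness}

The following result completes the proof of Theorem~\ref{thm.cone}. The
point is that the composition $\sF(\chi)\to L\to M$ factors through the
cone of $\Id_M$, which is contractible.

\begin{theorem}
For every cone functor $\sF$ there is an $L_\infty$-isomorphism
$\sF(\chi)\to\widetilde C(\chi)$ whose linear part is the identity.
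\end{theorem}

\begin{proof}
By functoriality and (C2) we have a commutative square
\[
\xymatrix@C=5em{
\sF(\chi)\ar[r]^{G=\sF(\chi,\Id_M)}\ar[d]_{\sF(\Id_L,0)}&
\sF(\Id_M)\ar[d]^{\sF(\Id_M,0)}\\
L\ar[r]^{\chi}&M.}
\]
Its vertical arrows correspond to Maurer-Cartan elements
\[
x\in\Hom^1(S(\sF(\chi)),L),\qquad y\in\Hom^1(S(\sF(\Id_M)),M),
\]
and commutativity says that $\chi x=yG$. By (C1), on words of length one
both $x$ and $y$ are given by $(l,m)\mapsto l$, while
$G(l,m)=(\chi(l),m)$.

We apply Lemma~\ref{lem.lifting} to $N=\Hom(S(\sF(\Id_M)),M)$ and $I=N_2$.
On $C_{\Id_M}[1]$ we have $q_1(l,m)=(-dl,dm-l)$, so the map
$h(l,m)=(-m,0)$ satisfies $q_1h+hq_1=\Id$. Extended to the $n$-th symmetric
power by the Leibniz rule, these maps satisfy $q_1h+hq_1=n\Id$. Therefore
all the complexes
\[
N_n/N_{n+1}=\Hom\Bigl(\bigodot^nC_{\Id_M}[1],M\Bigr)
\]
are acyclic. Let $a_1\in N^0$ be the projection onto the summand $M$ of
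$C_{\Id_M}[1]$. Then $(Da_1)(l,m)=dm-(dm-l)=l$, whence
\[
e^{a_1}\ast y\equiv y-Da_1\equiv0\pmod{N_2}.
\]
The lemma, with $z=0$, gives $a\in a_1+N_2^0$ such that $e^a\ast y=0$.

Composition with $G$ is a morphism of filtered DGLAs, so
$e^{aG}\ast\chi x=0$. By Proposition~\ref{prop.morphisms}, the pair
$(x,aG)$ defines an $L_\infty$-morphism $\sF(\chi)\to\widetilde C(\chi)$.
Its linear part sends $(l,m)$ to $(l,a_1(\chi(l),m))=(l,m)$, so it is an
isomorphism.
\end{proof}

\bigskip
\section{The deformation functor}

Let $V$ be an $L_\infty$-algebra, $A\in\mathbf{Art}$, and let
$\mathfrak n$ be either $\mA$ or $\mA\otimes\K[t,dt]$. Extend the brackets
multilinearly to $V[1]\otimes\mathfrak n$, adding the differential of
$\mathfrak n$ to the first one. A Maurer-Cartan element over $\mathfrak n$
is an element $\gamma\in(V[1]\otimes\mathfrak n)^0$ with
\[
\sum_{n\ge1}\frac{\langle\gamma^{\odot n}\rangle_n}{n!}=0.
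\]
Those over $\mA$ form the set $\MC_V(A)$. One over $\mA\otimes\K[t,dt]$ is
called a homotopy between its values $\gamma(0),\gamma(1)\in\MC_V(A)$, and
$\Def_V(A)$ is the quotient of $\MC_V(A)$ by homotopy.

The extended brackets of $\widetilde C(\chi)$ are those of
$\widetilde C(\chi\otimes\Id_{\mathfrak n})$, since they are built from
$d$, $\chi$ and Lie brackets by the Koszul rule. For $\gamma=(x,a)$, with
$x\in(L\otimes\mathfrak n)^1$ and $a\in(M\otimes\mathfrak n)^0$, the word
$a^{\odot n}\odot x$ occurs $n+1$ times in $\gamma^{\odot(n+1)}$, and so
\[
\sum_{n\ge1}\frac{\langle\gamma^{\odot n}\rangle_n}{n!}
=\Bigl(-dx-\tfrac12[x,x],\;da-\beta(\ad_a)\chi(x)\Bigr).
\]
By \eqref{eq.solve}, the Maurer-Cartan elements over $\mathfrak n$ are the
solutions of \eqref{eq.intro} with coefficients in $\mathfrak n$. In
particular $\MC_{\widetilde C(\chi)}=\MC_\chi$ as functors, and
Theorem~\ref{thm.def} is a consequence of the next statement.

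\begin{theorem}
Two elements $(x_0,a_0)$ and $(x_1,a_1)$ of $\MC_\chi(A)$ are joined by a
homotopy if and only if \eqref{eq.equivalence} holds for some
$(u,b)\in(L^0\oplus M^{-1})\otimes\mA$.
\end{theorem}

\begin{proof}
Given $(u,b)$, define
\[
x=e^{tu}\ast x_0,\qquad e^a=e^{d(tb)}e^{a_0}e^{-t\chi(u)}.
\]
Then $\sR(x)=0$ by Lemma~\ref{lem.curvature}, and
$e^a\ast\chi(x)=e^{d(tb)}\ast0=0$. So $(x,a)$ is a homotopy, and it has the
required endpoints.

Conversely, let $(x,a)$ be a homotopy from $(x_0,a_0)$ to $(x_1,a_1)$, and
let $J\subset\K[t,dt]$ be the kernel of evaluation at $0$. Since
$d\colon J^0\to J^1$ is bijective, $W\otimes J$ is acyclic for every
complex $W$. Lemma~\ref{lem.lifting} therefore applies to
\[
N_n=L\otimes\mA^n\otimes\K[t,dt],\qquad I=L\otimes\mA\otimes J.
\]
As $e^0\ast x_0-x\in I$, it gives $u\in I^0$ with $x=e^u\ast x_0$. Define
$c$ by
\[
e^c=e^ae^{\chi(u)}e^{-a_0}.
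\]
Then $c(0)=0$. The three factors, from right to left, send $0$ to
$\chi(x_0)$, then to $\chi(x)$, then back to $0$. So $e^c\ast0=0$, which by
\eqref{eq.solve} means $dc=0$. Thus $c$ is a cocycle of the acyclic complex
$M\otimes\mA\otimes J$, say $c=db$. Evaluating at $t=1$ gives
\eqref{eq.equivalence} for the pair $(u(1),b(1))$.
\end{proof}

\end{document}
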